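\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb R}
\def\supp{\mathrm{supp}\,}
\def\dt{\partial_t}
\def\dx{\partial_x}
\def\dv{\partial_v}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Near collapse for the Vlasov-Poisson system:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rein and Taegert showed that smooth solutions of the gravitational
Vlasov-Poisson system can keep an exactly homogeneous core which follows a
collapsing dust ball until arbitrarily shortly before its singularity.
We give a short proof. Two solutions are compared along the characteristics
of whichever is larger. The only fact about trajectories which is then
needed follows from the second derivative test.
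\end{abstract}

\section{Introduction}

Release a homogeneous ball of dust with mass $M_0$ and radius $1$ from rest.
Under Newtonian gravity it stays homogeneous, and its radius $b$, which solves
\begin{equation}\label{dust}
\ddot b=-\frac{M_0}{b^2},\quad b(0)=1,\quad \dot b(0)=0,
\end{equation}
reaches zero in finite time. A collisionless gas behaves differently.
Its phase space density $f=f(t,x,v)\geq 0$, where $x,v\in\R^3$, satisfies
the Vlasov-Poisson system
\begin{gather}
\dt f+v\cdot\dx f-\dx U\cdot\dv f=0,\label{vlasov}\\
\Delta U=4\pi\rho,\quad \lim_{|x|\to\infty}U(t,x)=0,\quad
\rho(t,x)=\int f(t,x,v)\,dv,\label{poisson}
\end{gather}
and no singularity forms. More precisely, each nonnegative
$\mathring f\in C^1_c(\R^6)$ is the initial value of a unique classical
solution $f\in C^1([0,\infty[\times\R^6)$, with $U$ twice continuously
differentiable in $x$ and with $\supp f(t)$ bounded, locally uniformly in $t$.
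This solution is constant along its characteristics
\[
\dot X=V,\quad \dot V=-\dx U(s,X),
\]
and it conserves the mass $\iint f\,dv\,dx$ and the sum of the energies
\[
E_\mathrm{kin}(t)=\frac12\iint |v|^2f\,dv\,dx,\quad
E_\mathrm{pot}(t)=-\frac1{8\pi}\int|\dx U|^2dx.
\]
If $\mathring f$ is spherically symmetric, that is, invariant under
simultaneous rotations of $x$ and $v$, then so is $f(t)$. For these standard
facts see \cite{Batt,LP,Pf,Rein07}. As in \cite{RT}, we call such solutions
smooth. In spherical symmetry, with $r=|x|$ and
$m(t,r)=\int_{|y|\leq r}\rho(t,y)\,dy$,
\begin{equation}\label{newton}
\dx U(t,x)=\frac{m(t,r)}{r^3}\,x,\qquad
-E_\mathrm{pot}(t)=\frac12\int_0^\infty\frac{m^2(t,r)}{r^2}\,dr.
\end{equation}

Rein and Taegert proved that the gas can nevertheless come as close to a
collapse as one likes.

\begin{theorem}[{\cite[Theorem~1.1]{RT}}]\label{thm:main}
Let $C_1,C_2>0$. There are a smooth, spherically symmetric solution of
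\eqref{vlasov}, \eqref{poisson} and a time $t^\ast>0$ such that each of the
quantities
\[
\|\rho(t)\|_\infty,\quad E_\mathrm{kin}(t),\quad -E_\mathrm{pot}(t),\quad
\sup_{r>0}\frac{m(t,r)}{r}
\]
is at most $C_1$ for $t=0$ and larger than $C_2$ for $t=t^\ast$.
\end{theorem}

They deduce this from their main result, Theorem~\ref{thm:core} below. It
says that if a spatially homogeneous solution $h$ is cut off initially,
then the resulting solution $f$ agrees with $h$ in an explicit shrinking
ball, the core. Their motivation was the relativistic collapse of
Oppenheimer and Snyder \cite{OS}, and Andr\'easson and Rein \cite{AR} have
since carried the homogeneous core over to the Einstein-Vlasov system.
For the repulsive force, solutions whose density grows from small to large
values were obtained in \cite{BCP,Z} by focusing ingoing particles.
For the two gravitational theorems considered here, the only earlier proof
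we know is that of \cite{RT}.

That proof treats the core as an initial-boundary value problem. It follows
a characteristic of $f$ backwards until it leaves the core, and so has to
show that both $f$ and $h$ vanish on the inflow boundary. This rests on
three statements about trajectories \cite[Lemmas~3.1 and~3.2]{RT}. Two
concern $f$ and are proved in spherical variables. The third concerns $h$
and is proved in co-moving variables, with a separate argument for
trajectories through the origin.

We avoid the boundary value problem. At a point where $f$ and $h$ differ,
the larger of the two is positive, and we follow \emph{its} characteristic
backwards. Such a characteristic carries matter, and we show that for this
reason it stays in the core all the way back to $t=0$. The argument is the
same for $f$ and $h$: if the trajectory left the core, a dilated copy of the
core would touch it from outside, and a derivative at the point of contact
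would have the wrong sign. No boundary values, exit times or changes of
variables occur, and no differential equation is integrated explicitly.

From \cite{RT} we keep the construction, the convexity argument in
Section~\ref{sec:ab}, the use of Gronwall's lemma for $\sup|f-h|$, and the way
Theorem~\ref{thm:main} is deduced. Touching a function by a multiple of a
positive barrier is a classical device from the theory of maximum
principles, cf.~\cite{PW}. The only results we quote are the standard facts
above and basic theory of ordinary differential equations.

\section{The homogeneous core}

We set up the solutions of \cite{RT}; for the homogeneous ones see also
\cite{RR}. Given $\mathring a>0$, let $a\colon[0,T[\to]0,\infty[$ solve
\[
\ddot a=-\frac1{a^2},\quad a(0)=\mathring a,\quad \dot a(0)=0,
\]
with $T$ maximal. The function $a$ decreases and
$\ddot a\leq-\mathring a^{-2}$, so $T<\infty$. Moreover $a(t)\to0$ as
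$t\to T$, since a positive limit would allow the solution to be continued.
The function $b:=a/\mathring a$ solves \eqref{dust} with
$M_0:=\mathring a^{-3}$.

Take a nonnegative $H\in C^1(\R)$ with $\supp H\subset[0,1]$ and
$\int H(|v|^2)\,dv=\frac3{4\pi}$. For $\epsilon\in]0,1]$ and $t\in[0,T[$ put
\[
h_\epsilon(t,x,v):=\frac1{\epsilon^3}
H\left(\frac{|a(t)v-\dot a(t)x|^2}{\epsilon^2}\right).
\]
Its spatial density is $3/(4\pi a^3(t))$, for which the first formula in
\eqref{newton} gives the field $x/a^3(t)$. If $\ddot X=-X/a^3$, then
$\frac{d}{ds}(a\dot X-\dot aX)=a\ddot X-\ddot aX=0$. Thus $h_\epsilon$
solves \eqref{vlasov} with this field; only the condition at infinity in
\eqref{poisson} is given up.

Next let $\phi_\epsilon\in C^\infty([0,\infty[)$ take values in $[0,1]$,
with $\phi_\epsilon=1$ on $[0,1]$ and $\phi_\epsilon=0$ on
$]1+\epsilon,\infty[$. We denote by $f_\epsilon$ the smooth, spherically
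symmetric solution with initial value
\[
\mathring f_\epsilon(x,v):=h_\epsilon(0,x,v)\,\phi_\epsilon(|x|),
\]
and we set
\[
M_\epsilon:=\iint\mathring f_\epsilon\,dv\,dx+\epsilon,\qquad
\eta_\epsilon:=\epsilon\max\{1,1/\mathring a\}.
\]
These definitions imply
\begin{gather}
M_0<M_\epsilon\leq(1+\epsilon)^3M_0+\epsilon,\label{mass}\\
f_\epsilon(0,x,v)=h_\epsilon(0,x,v)=0\quad\mbox{if }|v|>\eta_\epsilon.
\label{slow}
\end{gather}
The radius of the core is the solution
$r_\epsilon\colon[0,T_\epsilon[\to]0,\infty[$, with $T_\epsilon$ maximal, of
\begin{equation}\label{core}
\ddot r_\epsilon=-\frac{M_\epsilon}{r_\epsilon^2},\quad r_\epsilon(0)=1,\quad
\dot r_\epsilon(0)=-\eta_\epsilon.
\end{equation}

\begin{theorem}[{\cite[Theorem~2.2]{RT}}]\label{thm:core}
With this notation:
\begin{itemize}
\item[(a)] We have $T_\epsilon<T$ for every $\epsilon\in]0,1]$, and
$\lim_{\epsilon\to0}T_\epsilon=T$.
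\item[(b)] We have $r_\epsilon\leq b=a/\mathring a$ on $[0,T_\epsilon[$ for
every $\epsilon\in]0,1]$. As $\epsilon\to0$, $r_\epsilon\to b$ uniformly on
compact subintervals of $[0,T[$.
\item[(c)] If $\epsilon\in]0,1]$, $t\in[0,T_\epsilon[$ and
$|x|\leq r_\epsilon(t)$, then $f_\epsilon(t,x,v)=h_\epsilon(t,x,v)$ for all
$v\in\R^3$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{RT} the curve $r_\epsilon$ starts with speed $\epsilon$, the proof
is written for $\mathring a=1$, and the result is applied with $\mathring a$
large. For all $\mathring a\geq1$ our statement is identical to theirs.
For $\mathring a<1$ the speed $\epsilon$ is in general too small, which is
why we use $\eta_\epsilon$. Indeed, let $H>0$ on $]0,1[$,
$\epsilon<c<\epsilon/\mathring a$, $|e|=1$, and suppose that
$\dot r_\epsilon(0)=-\epsilon$. For small $t>0$ the function $h_\epsilon$ is
positive at $(t,r_\epsilon(t)e,-ce)$, while the characteristic of $f_\epsilon$
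through this point starts at radius $1+(c-\epsilon)t+O(t^2)$. By \eqref{mass}
both statements hold uniformly in $\phi_\epsilon$, so $f_\epsilon$ vanishes at
this point if the cut-off is steep enough.
\end{remark}

Before proving Theorem~\ref{thm:core} we derive the near collapse from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider $f_\epsilon$ with $\mathring a\geq1$. Initially $|x|\leq2$ and
$|v|\leq1$ on its support, and $\rho(0)\leq3M_0/(4\pi)$. Hence
$m(0,r)\leq M_0\min\{r,2\}^3$, and with \eqref{newton},
\[
E_\mathrm{kin}(0)\leq4M_0,\quad -E_\mathrm{pot}(0)\leq20M_0^2,\quad
\sup_{r>0}\frac{m(0,r)}r\leq4M_0.
\]
We fix $\mathring a$ so large that all four initial quantities are at most
$C_1$ for every $\epsilon$.

Now fix $t\in]0,T[$ and let $\epsilon\to0$. By Theorem~\ref{thm:core},
eventually $t<T_\epsilon$, and the density in the core equals
$3M_0/(4\pi b^3(t))$. The radius $r_\epsilon(t)$ of the core tends to $b(t)$,
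so its mass $\mu_\epsilon$ tends to $M_0$. Since $m(t,r)\geq\mu_\epsilon$ for
$r\geq r_\epsilon(t)$,
\[
\sup_{r>0}\frac{m(t,r)}r\geq\frac{\mu_\epsilon}{r_\epsilon(t)}
\to\frac{M_0}{b(t)},\qquad
-E_\mathrm{pot}(t)\geq\frac{\mu_\epsilon^2}{2r_\epsilon(t)}
\to\frac{M_0^2}{2b(t)}.
\]
As $b(t)\to0$ for $t\to T$, we can choose first $t=t^\ast$ and then
$\epsilon$ such that these two quantities and $\|\rho(t^\ast)\|_\infty$ exceed
$C_1+C_2$. By energy conservation,
$E_\mathrm{kin}(t^\ast)\geq E_\mathrm{pot}(0)-E_\mathrm{pot}(t^\ast)>C_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:core}}

\subsection{Proof of parts (a) and (b)}\label{sec:ab}

On $[0,\min\{T,T_\epsilon\}[$ the difference $d:=b-r_\epsilon$ satisfies
$d(0)=0$ and $\dot d(0)=\eta_\epsilon>0$. By \eqref{mass},
$\ddot d=M_\epsilon/r_\epsilon^2-M_0/b^2>0$ wherever $d\geq0$.
Up to a first positive zero, $d$ would therefore be convex and satisfy
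$d(t)\geq\eta_\epsilon t$. So there is no such zero, and
$b(t)\geq r_\epsilon(t)+\eta_\epsilon t$ on the whole interval. Since $b(t)\to0$
as $t\to T$, this forces $T_\epsilon<T$.

As $\epsilon\to0$ we have $(M_\epsilon,\eta_\epsilon)\to(M_0,0)$, so that
\eqref{core} turns into \eqref{dust}. Let $T'<T$. By continuous dependence on
initial values and parameters \cite[Chapter~V]{Ha}, $r_\epsilon$ exists on
$[0,T']$ for small $\epsilon$ and converges to $b$ uniformly there. This gives
both limits.\qed

\subsection{Characteristics which carry matter}

From now on $\epsilon\in]0,1]$ is fixed, and we write $f,h,R,M,\eta$ for
$f_\epsilon,h_\epsilon,r_\epsilon,M_\epsilon,\eta_\epsilon$. For $g\in\{f,h\}$
we denote by $m_g$ and $\dx U_g$ the mass function and the field of $g$.
The two fields obey the same bound outside the core:
\begin{equation}\label{field}
|\dx U_g(s,y)|<\frac{M|y|}{R^3(s)}\quad
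\mbox{for } s\in[0,T_\epsilon[,\ |y|>R(s).
\end{equation}
For $g=f$ the left side is at most $M/|y|^2$ by conservation of mass.
For $g=h$ it equals $M_0|y|/b^3(s)$, where $M_0<M$ and $b\geq R$.

\begin{lemma}\label{lem:inside}
Let $g\in\{f,h\}$, $t\in[0,T_\epsilon[$, $|x|\leq R(t)$, and $g(t,x,v)>0$.
Then the characteristic $(X,V)$ of $g$ with $(X,V)(t)=(x,v)$ satisfies
$|X|\leq R$ on $[0,t]$.
\end{lemma}

\begin{proof}
Since $g$ is constant along $(X,V)$, \eqref{slow} gives $|V(0)|\leq\eta$.
Suppose that $\lambda:=\max_{[0,t]}|X|/R>1$. The maximum is attained at some
$s_0<t$, and $X(s_0)=\lambda R(s_0)\,e$ with a unit vector $e$. The function
\[
u(s):=e\cdot X(s)-\lambda R(s)
\]
is nonpositive on $[0,t]$ and vanishes at $s_0$. If $s_0=0$, this contradicts
\[
\dot u(0)=e\cdot V(0)+\lambda\eta\geq(\lambda-1)\eta>0.
\]
If $s_0>0$, then $u$ has an interior maximum at $s_0$. But by \eqref{field},
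\[
\ddot u(s_0)=-e\cdot\dx U_g(s_0,X(s_0))+\frac{M|X(s_0)|}{R^3(s_0)}>0,
\]
which is again a contradiction.
\end{proof}

\subsection{Proof of part (c)}

Fix $T'<T_\epsilon$ and note that $R\leq b\leq1$. For $t\leq T'$ and
$|x|\leq1$, both $f$ and $h$ vanish outside a fixed ball of velocities; for
$h$ this holds because $|v|\leq(\epsilon+|\dot a|)/a$ on its support. Hence
$\dv f$ and $\dv h$ are bounded for such $t$ and $x$, and
\[
D(t):=\sup\{|f-h|(t,x,v)\mid |x|\leq R(t),\ v\in\R^3\}
\]
is finite and continuous on $[0,T']$. Below, $C$ denotes constants which may
depend on $f$, $h$ and $T'$. In the core the two spatial densities differ by
at most $CD(t)$, so by \eqref{newton},
\begin{equation}\label{lip}
|\dx U_f-\dx U_h|(t,x)=\frac{|m_f-m_h|(t,|x|)}{|x|^2}\leq CD(t)
\quad\mbox{for }|x|\leq R(t);
\end{equation}
at $x=0$ both fields vanish.

Take a point $(t,x,v)$ with $t\leq T'$ and $|x|\leq R(t)$ at which $f\neq h$.
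Let $g$ be the one of the two solutions which is larger at this point, and
let $\tilde g$ be the other. Then $g(t,x,v)>0$. By Lemma~\ref{lem:inside},
the characteristic $(X,V)$ of $g$ through this point lies in the core during
$[0,t]$. In particular $|X(0)|\leq1$, so that $g=\tilde g$ at
$(0,X(0),V(0))$. Differentiating $g-\tilde g$ along $(X,V)$ and using the two
Vlasov equations and \eqref{lip}, we obtain
\begin{align*}
|f-h|(t,x,v)
&=\int_0^t\bigl[(\dx U_g-\dx U_{\tilde g})\cdot\dv\tilde g\bigr]
(s,X(s),V(s))\,ds\\
&\leq C\int_0^tD(s)\,ds.
\end{align*}
Thus $D(t)\leq C\int_0^tD(s)\,ds$ on $[0,T']$, and Gronwall's lemma yields
$D=0$. As $T'<T_\epsilon$ was arbitrary, (c) follows.\qed

\begin{thebibliography}{99}

\bibitem{AR}
H.~Andr\'easson, G.~Rein,
\textit{Oppenheimer-Snyder type collapse for a collisionless gas},
Commun.\ Math.\ Phys.\ \textbf{406} (2025), article 284.

\bibitem{Batt}
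J.~Batt,
\textit{Global symmetric solutions of the initial value problem of stellar
dynamics},
J.\ Differential Equations \textbf{25} (1977), 342--364.

\bibitem{BCP}
J.~Ben-Artzi, S.~Calogero, S.~Pankavich,
\textit{Arbitrarily large solutions of the Vlasov-Poisson system},
arXiv:1708.02307.

\bibitem{Ha}
P.~Hartman,
\textit{Ordinary Differential Equations}, Wiley 1964.

\bibitem{LP}
P.-L.~Lions, B.~Perthame,
\textit{Propagation of moments and regularity for the 3-dimensional
Vlasov-Poisson system},
Invent.\ Math.\ \textbf{105} (1991), 415--430.

\bibitem{OS}
J.~R.~Oppenheimer, H.~Snyder,
\textit{On continued gravitational contraction},
Phys.\ Rev.\ \textbf{56} (1939), 455--459.

\bibitem{Pf}
K.~Pfaffelmoser,
\textit{Global classical solutions of the Vlasov-Poisson system in three
dimensions for general initial data},
J.\ Differential Equations \textbf{95} (1992), 281--303.

\bibitem{PW}
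M.~H.~Protter, H.~F.~Weinberger,
\textit{Maximum Principles in Differential Equations}, Prentice-Hall 1967.

\bibitem{Rein07}
G.~Rein,
\textit{Collisionless kinetic equations from astrophysics---The
Vlasov-Poisson system},
in: Handbook of Differential Equations, Evolutionary Equations, Vol.~3,
Elsevier 2007, 383--476.

\bibitem{RR}
G.~Rein, A.~D.~Rendall,
\textit{Global existence of classical solutions to the Vlasov-Poisson system
in a three-dimensional, cosmological setting},
Arch.\ Rational Mech.\ Anal.\ \textbf{126} (1994), 183--201.

\bibitem{RT}
G.~Rein, L.~Taegert,
\textit{Gravitational collapse and the Vlasov-Poisson system},
Ann.\ Henri Poincar\'e \textbf{17} (2016), 1415--1427; arXiv:1509.09154,
whose numbering we follow.

\bibitem{Z}
K.~Z.~Zhang,
\textit{Focusing solutions of the Vlasov-Poisson system},
arXiv:1901.10639.

\end{thebibliography}
\end{document}
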